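# A short proof that $\mathcal O(M)$ is tame exactly when $M$ is hyperconvex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aytuna proved that the Fréchet space of holomorphic functions on a Stein manifold is tame if and only if the manifold is hyperconvex. His proof uses the structure theory of nuclear Fréchet spaces and the exact asymptotics of Kolmogorov diameters. We give a short direct proof of both implications that uses neither. Its tools are Hartogs series, Cartan's extension theorem, and the Hahn–Banach and open mapping theorems.

## 1. Introduction

Let $M$ be a Stein manifold. As in [3], $M$ is connected. We assume $\dim M\ge1$, since the case of a point is trivial. Fix compact sets $K_n\subset\operatorname{int}K_{n+1}$ exhausting $M$, such that $K:=K_1$ has nonempty interior. Write
$$\|f\|_E=\sup_E|f|,\qquad \|f\|_n=\|f\|_{K_n}.$$
An *operator* is a continuous linear map $\mathcal O(M)\to\mathcal O(M)$. The sign $\lesssim$ denotes an inequality valid for all $f\in\mathcal O(M)$, up to a constant factor independent of $f$.

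The space $\mathcal O(M)$ is **tame** if there is an increasing function $\psi:\mathbb N\to\mathbb N$ such that every operator $T$ satisfies
$$\|Tf\|_n\lesssim\|f\|_{\psi(n)}\tag{1}$$
for all $n\ge n_0(T)$. The constant may depend on $T$ and $n$. Tameness does not depend on the choice of seminorms.

The manifold $M$ is **hyperconvex** if it has a bounded plurisubharmonic (psh) exhaustion function. This is a psh function $\rho:M\to[-1,0)$ such that $\{\rho<-a\}$ is relatively compact for every $a>0$. Some authors require $\rho$ to be continuous; the Appendix shows that this makes no difference.

**Theorem** (Aytuna [3]). *The space $\mathcal O(M)$ is tame if and only if $M$ is hyperconvex.*

### Previous work

The only proof I know is the original one. It develops a theory of local imbeddings of power series spaces, proves a dichotomy for the diametral dimension of $\mathcal O(M)$, and combines these with the following results, where $d=\dim M$:

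- the theorem of Zakharyuta [13] and Aytuna [1] that $M$ is hyperconvex if and only if $\mathcal O(M)\cong\mathcal O(\Delta^d)$, where $\Delta^d$ is the polydisc;
- the Nivoche–Poletsky–Zakharyuta asymptotic formula for Kolmogorov diameters (see [10]);
- the Aytuna–Krone–Terzioğlu theorem on complemented copies of $\mathcal O(\mathbb C^d)$ [4];
- the results of Dubinsky and Vogt on tameness of power series spaces [8];
- Vogt's embedding and isomorphism theorems for power series spaces of finite type;
- Piszczek's characterization of the invariant $\overline\Omega$ by tame pairs [11].

The recent work of Can Bahadır and Doğan [5] adapts the same local imbedding method to triples of Fréchet spaces.

### What is new

The proof below is new, and it uses none of the results just listed.

The main step is the following. Tameness provides an index $N$ such that every operator with $\|Tf\|_N\lesssim\|f\|_K$ satisfies (1) for *all* $n\ge N$. If such an operator also satisfies $(Tf)(w)=f(z)$ for all $f$, then $z$ lies in a compact set depending only on $w$. We write down such operators as explicit series, with $w$ fixed and $z$ ranging over a whole sublevel set of an extremal function. That sublevel set is therefore relatively compact. The converse implication comes down to summing a geometric series.

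### Classical facts used

We use the open mapping theorem, the compactness of holomorphic hulls $\widehat E$ of compact sets $E\subset M$, and the basic properties of psh functions (regularized suprema, decreasing limits, the maximum principle). We also use three textbook facts.

**(A)** If $u$ is psh on $M$, then the Hartogs domain
$$H_u=\{(x,\zeta)\in M\times\mathbb C:\ |\zeta|e^{u(x)}<1\}$$
is Stein. Indeed, it is pseudoconvex over each coordinate ball, and a locally Stein open subset of a Stein manifold is Stein [7].

**(B)** A holomorphic function on a closed complex submanifold of a Stein manifold extends holomorphically to the whole manifold (Cartan; see [9, §7.4]).

**(C)** If $p,q$ are seminorms and a linear functional $\nu$ satisfies $|\nu|\le p+q$, then $\nu=\alpha+\beta$ with linear functionals $|\alpha|\le p$ and $|\beta|\le q$. To see this, extend $(f,f)\mapsto\nu(f)$ from the diagonal by the Hahn–Banach theorem, using the seminorm $p(f_1)+q(f_2)$.

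## 2. Two preliminary lemmas

Both lemmas are standard in substance. Lemma 1(a) is Bremermann's use of Hartogs domains [6]. Lemma 1(b) replaces the decompositions obtained in [1, 2] from $L^2$ estimates. The function in Lemma 2 is a form of the relative extremal function, as used in [1, 2, 13].

Throughout, $t$ is a nonnegative integer. A bound written with $O(\cdot)$ holds for all $t$ under consideration, with a constant independent of $t$.

**Lemma 1.** *Let $u$ be psh on $M$.*

*(a) If $u(w)=0$, there are $g_t\in\mathcal O(M)$ with $g_t(w)=1$ such that*
$$\sum_t e^{-bt}\|g_t\|_E<\infty$$
*whenever $E$ is compact, $b\in\mathbb R$, and $u<b$ on $E$.*

*(b) Let $D=\{u<0\}$. Let $A,B\subset M$ be compact, with $u<b_1$ on $A$ and $u<b_2$ on $B$. There is a constant $C$ such that every $f\in\mathcal O(D)$ with $\|f\|_D\le1$ can be written on $D$ as $f=\sum_t f_t$, where*
$$f_t\in\mathcal O(M),\qquad \|f_t\|_A\le Ce^{b_1t},\qquad \|f_t\|_B\le Ce^{b_2t}.$$

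*Proof.* Every $F\in\mathcal O(H_u)$ has an expansion $F(x,\zeta)=\sum_t F_t(x)\zeta^t$ with $F_t\in\mathcal O(M)$. If $u<b$ on a compact set $E$, then $E_b:=E\times\{|\zeta|\le e^{-b}\}$ is a compact subset of $H_u$. Cauchy's estimate gives
$$\|F_t\|_E\le\|F\|_{E_b}\,e^{bt}.\tag{2}$$

(a) The slice $\{x=w\}$ of $H_u$ is the unit disc. By (A) and (B), the function $1/(1-\zeta)$ on this slice extends to some $F\in\mathcal O(H_u)$. Put $g_t=F_t$, so that $g_t(w)=1$. Now apply (2) with a number strictly between $\max_Eu$ and $b$.

(b) The slice $\{\zeta=1\}$ of $H_u$ is $D$. By (A) and (B), the restriction map $\mathcal O(H_u)\to\mathcal O(D)$ is onto, hence open. So there is $C$ such that every $f$ with $\|f\|_D\le1$ has an extension $F$ with $|F|\le C$ on the compact set $A_{b_1}\cup B_{b_2}$. Put $f_t=F_t$ and apply (2). ∎

**Lemma 2.** *There is a psh function $\omega:M\to[0,1)$, vanishing on $\operatorname{int}K$, with the following property. If $0<\theta<1$ and $\omega<\theta$ on a compact set $E$, then there is a compact set $L\supset K$ such that*
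$$\|f\|_E\le\|f\|_K^{1-\theta}\,\|f\|_L^{\theta}\qquad\text{for all }f\in\mathcal O(M).\tag{3}$$

*Proof.* Consider the functions $c\log|f|$, with $c>0$ and $f\in\mathcal O(M)$, that are $\le0$ on $K$ and $\le1$ on $K_j$. Let $\omega_j$ be the upper semicontinuous regularization of their supremum on $\operatorname{int}K_j$.

The functions $\omega_j$ are psh, take values in $[0,1]$, vanish on $\operatorname{int}K$, and decrease with $j$. Hence $\omega=\lim\omega_j$ is psh on $M$. The maximum principle gives $\omega<1$.

Suppose $\omega<\theta$ on $E$. The increasing open sets $\{\omega_j<\theta\}$ cover $E$, so one of them contains $E$. Take $L=K_j$ for this $j$. To prove (3), we may assume $f\ne0$ and normalize $\|f\|_K=1$. Whenever $c>0$ and $c\log\|f\|_L\le1$, we have $c\log|f|\le\omega_j<\theta$ on $E$. Thus $\log\|f\|_E\le\theta\log\|f\|_L$. ∎

## 3. Hyperconvex implies tame

The argument follows the familiar one for the disc, with Lemma 1(b) in place of the Taylor series.

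Let $\rho:M\to[-1,0)$ be a bounded psh exhaustion. Choose $\varepsilon_n\in(0,1)$ with $\omega<1-\varepsilon_n$ on $K_n$. Then choose an increasing $\psi$ such that
$$\{\rho<-\varepsilon_n/n\}\subset K_{\psi(n)}.$$

Let $T$ be an operator. By continuity, $\|Tf\|_K\lesssim\|f\|_A$ for some nonempty compact set $A$. Choose $c>0$ with $\rho<-c$ on $A$. We prove (1) for every $n>1/c$.

Put $\varepsilon=\varepsilon_n$ and $a=\varepsilon/n$, so that $0<a<c\varepsilon<c$. Apply (3) to $Tf$ with $E=K_n$ and $\theta=1-\varepsilon$, and use the continuity of $T$ once more. This gives a compact set $B$ such that
$$\|Tf\|_n\lesssim\|f\|_A^{\varepsilon}\,\|f\|_B^{1-\varepsilon}.\tag{4}$$

Let $u=\rho+a$ and $D=\{u<0\}$. Then $A\subset D\subset K_{\psi(n)}$. Take $f\in\mathcal O(M)$ with $\|f\|_{\psi(n)}\le1$. Lemma 1(b) gives $f=\sum_t f_t$ on $D$, with
$$\|f_t\|_A\le Ce^{(a-c)t},\qquad\|f_t\|_B\le Ce^{at}.$$
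By (4), $\|Tf_t\|_n\le C'e^{(a-c\varepsilon)t}$, where $C'$ is independent of $f$ and $t$.

The remainders $r_t=f-\sum_{s<t}f_s$ belong to $\mathcal O(M)$. On $A$ they are tails of the series, so $\|r_t\|_A=O(e^{(a-c)t})$. On $B$ the triangle inequality gives $\|r_t\|_B=O(e^{at})$, with a constant that may depend on $f$. So $\|Tr_t\|_n\to0$ by (4). Therefore
$$\|Tf\|_n\le\sum_t\|Tf_t\|_n\le\frac{C'}{1-e^{a-c\varepsilon}}.$$
This proves (1). ∎

## 4. Tame implies hyperconvex

Assume that $\mathcal O(M)$ is tame, with function $\psi$.

### 4.1. A uniform starting index

The following gliding hump argument takes the place of Grothendieck's factorization theorem, which is used in [3].

**Lemma 3.** *There is $N$ such that every operator with $\|Tf\|_N\lesssim\|f\|_K$ satisfies (1) for all $n\ge N$.*

*Proof.* Call an operator *good at $n$* if it satisfies (1). The operators good at $n$ form a vector space.

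Suppose that no $N$ works. We choose integers $N_1\le n_1<N_2\le n_2<\cdots$ and operators $T_j$ inductively. By tameness, we can take $N_j$ so large that $\sum_{i<j}T_i$ is good at every $n\ge N_j$. Since $N_j$ does not work, there are $n_j\ge N_j$ and an operator $T_j$ that is not good at $n_j$ and, after scaling, satisfies
$$\|T_jf\|_{N_j}\le2^{-j}\|f\|_K.$$

As $N_j\to\infty$, the series $T=\sum_jT_j$ defines an operator. The head $\sum_{i<j}T_i$ is good at $n_j$ by construction. So is the tail, because $\|\sum_{i>j}T_if\|_{n_j}\le\|f\|_K$. Hence $T$ is not good at any $n_j$, which contradicts tameness. ∎

### 4.2. The main construction

Fix $N$ as in Lemma 3. For a linear functional $\nu$ on $\mathcal O(M)$, put
$$\|\nu\|_E^*=\sup\{|\nu(f)|:\|f\|_E\le1\}\in[0,\infty].$$
This quantity decreases as $E$ grows. Let $\delta_z$ denote evaluation at $z$.

**Lemma 4.** *Let $u$ be psh on $M$, with $u<-1$ on $K_N$ and $u(w)=0$ at some point $w$. Let $Z(u)$ be the set of points $z\in M$ for which there are linear functionals $\alpha_t$ $(t\ge1)$ such that*

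*(i) $\|\alpha_t\|_K^*=O(e^t)$;*

*(ii) for every compact set $E$ there are a number $b>\max_Eu$ and a compact set $L\supset K$ with $\|\delta_z-\alpha_t\|_L^*=O(e^{-bt})$.*

*Then $Z(u)$ is relatively compact in $M$.*

*Proof.* Fix $n\ge N$ with $w\in K_n$, and take $g_t$ from Lemma 1(a). Given $z\in Z(u)$, put $\alpha_0=0$ and define
$$Tf=\sum_{t\ge1}\bigl(\alpha_t(f)-\alpha_{t-1}(f)\bigr)\,g_t.\tag{5}$$

For $E,b,L$ as in (ii), we have $\|\alpha_t-\alpha_{t-1}\|_L^*=O(e^{-bt})$; the term $t=1$ is finite by (i). Since $\sum_t e^{-bt}\|g_t\|_E<\infty$, the series (5) converges uniformly on $E$, and $\|Tf\|_E\lesssim\|f\|_L$. So $T$ is an operator.

Since $u<-1$ on $K_N$, we also have $\sum_t e^t\|g_t\|_N<\infty$. Thus (i) gives $\|Tf\|_N\lesssim\|f\|_K$, and Lemma 3 applies to $T$.

At $w$ the series (5) telescopes, because $g_t(w)=1$. By (ii) with $E=\{w\}$, we have $\alpha_t(f)\to f(z)$. Hence $(Tf)(w)=f(z)$, and
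$$|f(z)|\le\|Tf\|_n\lesssim\|f\|_{\psi(n)}.$$
Apply this to $f^m$, take $m$-th roots, and let $m\to\infty$. The constant disappears, so $z\in\widehat{K_{\psi(n)}}$. This compact set does not depend on $z$. ∎

The last step, passing to powers to place a point in a holomorphic hull, is used in the same way in [2].

### 4.3. End of the proof

It remains to produce the functionals $\alpha_t$. They come from (3) and (C).

**Step 1: if $\omega\not\equiv0$, then $M$ is hyperconvex.**

Here $\omega$ is nonconstant, so $\max_{K_N}\omega<\sup_M\omega$ by the maximum principle. A suitable positive multiple $v$ of $\omega-\sup_M\omega$ is therefore psh, with $\sup_Mv=0$ and $v\le-2$ on $K_N$.

Let $0<b<1$. Choose $w$ with $v(w)>-b$, and put $u=v-v(w)$. Then
$$u(w)=0,\qquad u<-1\ \text{ on }K_N,\qquad u<b\ \text{ on }M.$$

Put $\theta=1/(1+b)$, so that $1-\theta=b\theta$. Let $z$ be any point with $\omega(z)<\theta$. By Lemma 2 there is a compact set $L\supset K$ such that, for all $f$ and $t$,
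$$|f(z)|\le\bigl(e^t\|f\|_K\bigr)^{1-\theta}\bigl(e^{-bt}\|f\|_L\bigr)^{\theta}\le e^t\|f\|_K+e^{-bt}\|f\|_L.$$
By (C), there are functionals $\alpha_t$ with
$$\|\alpha_t\|_K^*\le e^t,\qquad\|\delta_z-\alpha_t\|_L^*\le e^{-bt}.$$
Since $u<b$ on all of $M$, both (i) and (ii) hold.

Thus $\{\omega<1/(1+b)\}\subset Z(u)$, and this set is relatively compact by Lemma 4. As $b$ can be arbitrarily small, $\omega-1$ is a bounded psh exhaustion of $M$.

**Step 2: $\omega\equiv0$ is impossible.**

Suppose $\omega\equiv0$. Since $M$ is not compact, there is a point $w\notin\widehat{K_N}$. Choose $h\in\mathcal O(M)$ with $h(w)=1$ and $\|h\|_N<1/e$, and put $u=\log|h|$. We show that $Z(u)=M$, which contradicts Lemma 4.

Let $z\in M$ and $L_0=K\cup\{z\}$. Repeated use of Lemma 2 with $\theta=1/2$ gives compact sets $L_k\supset K$ such that, for all $f$, $k$ and $t$,
$$\|f\|_{L_k}\le\|f\|_K^{1/2}\|f\|_{L_{k+1}}^{1/2}\le e^t\|f\|_K+e^{-t}\|f\|_{L_{k+1}}.\tag{6}$$
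This is Vogt's condition (DN). We dualize and iterate it, as is customary in that theory (cf. [12]).

Fix $t\ge1$ and put $\beta_0=\delta_z$, so that $\|\beta_0\|_{L_0}^*\le1$. Given $\beta_k$ with $\|\beta_k\|_{L_k}^*\le e^{-kt}$, use (6) and (C) to write
$$\beta_k=\gamma_k+\beta_{k+1},\qquad\|\gamma_k\|_K^*\le e^{(1-k)t},\qquad\|\beta_{k+1}\|_{L_{k+1}}^*\le e^{-(k+1)t}.$$
Put $\alpha_t=\sum_{k\ge0}\gamma_k$. Then $\|\alpha_t\|_K^*\le2e^t$, which is (i).

For every $k$ we have $\delta_z-\alpha_t=\beta_k-\sum_{i\ge k}\gamma_i$. Since $K\subset L_k$, it follows that
$$\|\delta_z-\alpha_t\|_{L_k}^*\le e^{-kt}+2e^{(1-k)t}\le3e^{-(k-1)t}.$$
Given a compact set $E$, choose $k$ with $k-1>\max_Eu$. Then (ii) holds with $b=k-1$ and $L=L_k$. So $z\in Z(u)$, as claimed.

Steps 1 and 2 show that $M$ is hyperconvex. Together with Section 3, this proves the Theorem. ∎

## Appendix. Continuous exhaustions

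The following known fact is not needed for the Theorem as stated in [3]. We include a proof so that both definitions of hyperconvexity are covered.

*If $M$ has a bounded psh exhaustion $\rho$, then it has a continuous one.*

*Proof.* Using a partition of unity, choose a continuous $\varphi$ with $\rho\le\varphi<0$. Let $V$ be the supremum of all psh functions $\le\varphi$. Its upper regularization is again $\le\varphi$, so $V$ is psh. Since $\rho\le V<0$, it is a bounded exhaustion. It remains to show that $V$ is lower semicontinuous at each point $w$.

Let $\varepsilon>0$. Choose a relatively compact open set $G$ containing $w$ and the closure of $\{V<-\varepsilon\}$. Take $g_t$ from Lemma 1(a) for $u=V-V(w)$, and put
$$v_t=V(w)-2\varepsilon+t^{-1}\log|g_t|.$$
Cover $\overline G$ by finitely many compact sets $E$ on which $\varphi$ oscillates by less than $\varepsilon$. On each of them $u<\min_E\varphi+\varepsilon-V(w)$. So Lemma 1(a) gives $v_t\le\varphi-\varepsilon$ on $\overline G$ for some large $t$.

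In particular, $v_t<-\varepsilon\le V$ at the points of $G$ near $\partial G$. Hence $\max(V,v_t)$ on $G$, extended by $V$ outside $G$, is psh and $\le\varphi$. By the definition of $V$, we get $V\ge v_t$ on $G$. Therefore $\liminf_{x\to w}V(x)\ge v_t(w)=V(w)-2\varepsilon$. ∎
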